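\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{defi}{Definition}[section]
\newtheorem{lema}[defi]{Lemma}
\newtheorem{claim}[defi]{Claim}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{On thin and non-thin local sets of the Gaussian free field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sep\'ulveda proved that small local sets of the Gaussian free field are thin, and he built non-thin local sets of small size using a branching Brownian motion. We give a short proof of his results in every dimension $d\geq 2$. Our non-thin set comes from a knock-out tournament between dyadic cubes. Its size is deterministic, and it fails to be thin because of the identity $2\max(a,b)-(a+b)=|a-b|$. A variant of the tournament also shows that the threshold dimension is $\max\{1+d/2,d-2\}$ for all $d\geq 3$, as he conjectured.
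\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a Gaussian free field (GFF) in a domain $D\subseteq\R^d$, $d\geq2$. The random sets at which $\Gamma$ satisfies a strong Markov property are known, after Schramm and Sheffield \cite{SS}, as local sets. Precisely, a random closed set $A$ is \emph{local} if one can write $\Gamma=\Gamma_A+\Gamma^A$, where $\Gamma_A$ is harmonic in $D\setminus A$ and where, given $(A,\Gamma_A)$, the field $\Gamma^A$ is a GFF in $D\setminus A$.

Since $\Gamma$ is only a generalised function, part of $\Gamma_A$ may sit on $A$ itself, even if $A$ has no volume. Local sets for which this does not happen are called thin. They play an important part in the planar theory, see for instance \cite{ASW}. In \cite{Sep}, Sep\'ulveda studied how the size of a local set constrains its thinness. The aim of this note is to give a simpler proof of his main results.

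\subsection{Definition of thin local sets}
We use the definition of \cite{Sep}, for which $D$ is taken to be bounded (unbounded domains are discussed at the end of Section \ref{s.small}). A \emph{cube of level $n$} is a set $2^{-n}(z+(0,1)^d)$ with $z\in\Z^d$. Let $\cS_n$ be the collection of the non-empty traces of these cubes on $D$. For a closed set $A$, let $A_n$ be the union of the elements of $\cS_n$ that meet $A$. In \cite{Sep} some faces of cubes are added to $A_n$; they are Lebesgue-null and have no effect on what follows. As $A_n$ has finitely many possible values, pairings such as $(\Gamma_A,f\1_{D\setminus A_n})$ are defined value by value.

\begin{defi}
A local set $A$ is thin if $(\Gamma_A,f\1_{D\setminus A_n})\to(\Gamma_A,f)$ in probability as $n\to\infty$, for every smooth bounded $f$ on $D$.
\end{defi}

\subsection{Results}
The next two statements contain Propositions 1.2 and 1.3 of \cite{Sep}.

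\begin{prop}\label{p.d}
Let $\Gamma$ be a GFF in $D\subseteq\R^d$, with $d\geq3$.
\begin{enumerate}
\item[(1)$_d$] Every local set whose upper Minkowski dimension is a.s.\ strictly less than $\max\{1+d/2,d-2\}$ is thin.
\item[(2)$_d$] There is a non-thin local set whose Minkowski dimension is a.s.\ equal to $\max\{1+d/2,d-1\}$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p.2}
Let $\Gamma$ be a GFF in $D\subseteq\R^2$.
\begin{enumerate}
\item[(1)$_2$] Every local set whose $\eps$-neighbourhood has expected area $o(|\log\eps|^{-1/2}(\log|\log\eps|)^{-1/2})$ is thin.
\item[(2)$_2$] There is a non-thin local set whose $\eps$-neighbourhood has area at most $C|\log\eps|^{-1/2}$ for all $\eps\leq1/2$, where $C$ is deterministic.
\end{enumerate}
\end{prop}

The difficulty lies in the statements (2). The set built in \cite{Sep} is obtained by revealing the field continuously along the faces of nested dyadic cubes. After a time change this produces a branching Brownian motion, and a cube is abandoned once its particle has reached a barrier. Hitting probabilities give the size of the set. The particles do not record the true mass of the field in their cubes, so non-thinness requires a first moment identity and then a second moment estimate over pairs of branches. When $d=2$ one can instead use the first passage sets of Aru, Lupu and Sep\'ulveda \cite{ALS}, whose construction rests on the coupling of the GFF with SLE$_4$. Let us also mention that $1+d/2$ was recently shown in \cite{DPR} to be the dimension of the scaling limits of metric graph sign clusters for $d=3,4,5$. None of these results is used here.

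We keep from \cite{Sep} the idea of revealing the field on the boundaries of nested dyadic cubes and abandoning some of the cubes (it is compared there with the method of \cite{BDG}). What we change is the selection rule: \emph{we put the cubes in pairs, and in each pair we keep the one with the larger conditional mass}. The surviving volume is exactly halved in each round, so the size estimate involves no probability. Moreover, if $Y_j$ is the mass of the field on the survivors of round $j$, then $2Y_{j+1}-Y_j$ is a sum of absolute values of conditionally Gaussian variables, plus a symmetric error. Nothing can cancel in such a sum. Hence it is enough to look at a single round, and no correlations have to be estimated. The same argument covers all $d\geq2$ and all domains.

For the statements (1) we claim no new idea. We use the truncation and polarity arguments of \cite{Sep}, arranged so that one computation serves for all dimensions.

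Section \ref{s.prel} collects standard facts. We prove the statements (2) in Section \ref{s.example} and the statements (1) in Section \ref{s.small}, which completes the proof of both propositions. Section \ref{s.comments} is a complement. It shows that for $d\geq5$ the dimension in (2)$_d$ can be lowered to that in (1)$_d$, as conjectured in \cite[Section 1.2]{Sep}.

\section{Preliminaries}\label{s.prel}

Background on the GFF and its local sets in any dimension can be found in \cite{WP}. We write $|\cdot|$ for the Lebesgue measure of a set. The letters $c$ and $C$ denote positive deterministic constants that do not depend on the scale.

\subsection{The GFF and its Green's function}
Let $G_O$ be the Dirichlet Green's function of a bounded open set $O$, set to $0$ unless both arguments lie in the same component of $O$. It increases with $O$, and
\begin{equation}\label{e.green}
G_{z+rO}(z+rx,z+ry)=r^{2-d}G_O(x,y),\qquad G_{B(x,R)}(x,y)=\phi(|x-y|)-\phi(R)\quad\text{for }|x-y|<R.
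\end{equation}
Here $\phi(r)=\frac1{2\pi}\log\frac1r$ if $d=2$, and $\phi(r)$ is a positive multiple of $r^{2-d}$ if $d\geq3$. The GFF in $D$ is the centred Gaussian process $(\Gamma,f)$, indexed by bounded measurable functions, with covariance $\iint f(x)G_D(x,y)g(y)\,dx\,dy$. Set
\[
\tau_n=\sqrt n\quad\text{if }d=2,\qquad \tau_n=2^{(d/2-1)n}\quad\text{if }d\geq3.
\]
Integrating the bound $G_D(x,y)\leq\phi(|x-y|)+C$ gives
\begin{equation}\label{e.var}
\E\big[(\Gamma,f\1_s)^2\big]^{1/2}\leq C2^{-dn}\tau_n\qquad\text{for }n\geq1,\ s\in\cS_n,\ \|f\|_\infty\leq1 .
\end{equation}

\subsection{Local sets}
For a deterministic relatively closed $F\subseteq D$, the Markov property reads $\Gamma=\Gamma_F+\Gamma^F$, where $\Gamma_F$ is harmonic off $F$, and $\Gamma^F$ is a GFF in $D\setminus F$ independent of $\Gamma_F$. The completed $\sigma$-field $\F_F$ generated by $\Gamma_F$ increases with $F$. If $F\subseteq F'$, then $(\Gamma_{F'}-\Gamma_F,f)$ is a centred Gaussian variable, independent of $\F_F$, with variance
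\begin{equation}\label{e.markov}
\iint f(x)\big(G_{D\setminus F}-G_{D\setminus F'}\big)(x,y)f(y)\,dx\,dy .
\end{equation}
We check locality by the usual stopping-set criterion: a random closed set $A$ is local if
\begin{equation}\label{e.stop}
\{A\subseteq F\}\in\F_F\quad\text{for every deterministic closed }F.
\end{equation}
See \cite[Lemma 3.9]{SS}, whose proof does not depend on the dimension. In \cite[Section 2.2]{Sep}, condition \eqref{e.stop} is the definition of a local set in the natural filtration.

We will use the following reformulation of thinness, observed in \cite{Sep}.

\begin{lema}\label{l.thin}
A local set $A$ is thin if and only if $(\Gamma,f\1_{A_n})\to0$ in probability for every smooth bounded $f$.
\end{lema}

\begin{proof}
We have $(\Gamma_A,f)-(\Gamma_A,f\1_{D\setminus A_n})=(\Gamma,f\1_{A_n})-(\Gamma^A,f\1_{A_n})$. Given $A$, the last term is centred, with variance at most $\|f\|_\infty^2\iint_{(A_n\setminus A)^2}G_D$. Since $A$ is closed, $\1_{A_n\setminus A}\to0$ pointwise, and this variance tends to $0$ by dominated convergence.
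\end{proof}

\section{A small local set that is not thin (proof of (2)$_d$ and (2)$_2$)}\label{s.example}

\noindent{\bf Notation.}
Fix $n_0\geq1$ and a family $K_0$ of two cubes of level $n_0$ whose closures lie in $D$. Define
\[
n_j=4^jn_0\quad(d=2),\qquad n_j=n_0+2j\quad(d=3),\qquad n_j=n_0+j\quad(d\geq4).
\]
These levels are chosen so that $\tau_{n_j}$, the typical height of the field at level $n_j$, at least doubles from $j$ to $j+1$. Let $T_j$ be the part of $D$ covered by the boundaries of the cubes of level $n_j$, and let $\G_j=\F_{T_j}$. The \emph{score} of a cube $s$ of level $n_j$ with $\overline s\subseteq D$ is
\[
m(s):=(\Gamma_{\partial s},\1_s)=(\Gamma_{T_j},\1_s).
\]
The two expressions agree a.s., because their difference has variance $0$ by \eqref{e.markov}. Thus $m(s)$ is the conditional mean of $(\Gamma,\1_s)$ given the field on $\partial s$.

\medbreak
\noindent{\bf Definition of $A$.}
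Suppose that we have a family $K_j$ made of an even number of cubes of level $n_j$. Round $j+1$ goes as follows.
\begin{itemize}
\item Split $K_j$ into pairs $\{S,S'\}$ by some fixed rule, and cut each of its cubes into cubes of level $n_{j+1}$. These small cubes are the \emph{players} of the round.
\item Each player $s\subseteq S$ plays one \emph{match}, against the player $s'$ that has the same position in $S'$. The higher score wins, and ties are broken by a fixed rule.
\item Let $K_{j+1}$ be the family of winners. Its cardinality is again even.
\end{itemize}
Let $U_j$ be the union of the cubes of $K_j$, and let $W_j$ be the union of the boundaries of all the players of rounds $1,\dots,j$. We define
\[
A:=\overline{\textstyle\bigcup_{j\geq1}W_j}.
\]
By construction, $K_j$ is $\G_j$-measurable, and
\begin{equation}\label{e.basic}
|U_j|=2^{-j}|U_0|,\qquad W_j\subseteq T_j,\qquad A\subseteq W_j\cup\overline{U_j}.
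\end{equation}

\medbreak
\noindent{\bf The set $A$ is local.}
Let $F$ be closed. The set $W_j$ is a function of the history $(K_0,\dots,K_{j-1})$, which has finitely many possible values. Whether a given history occurs is decided by the scores of the players of that history. If the corresponding $W_j$ lies in $F$, then the boundaries of these players lie in $F$, so their scores are $\F_F$-measurable. Hence $\{W_j\subseteq F\}\in\F_F$, and intersecting over $j$ gives \eqref{e.stop}.

\medbreak
\noindent{\bf The set $A$ has the right size.}
Let $v(\eps)$ be the volume of the $\eps$-neighbourhood of $A$.

\begin{prop}\label{p.size}
If $d=2$, then $v(\eps)\leq C|\log\eps|^{-1/2}$ for $\eps\leq 1/2$. If $d\geq3$, then $A$ has Minkowski dimension $\max\{1+d/2,d-1\}$.
\end{prop}

\begin{proof}
The $2^{-n_j}$-neighbourhood of $A$ contains $U_j$, and that of $\overline{U_j}$ has volume at most $3^d|U_j|$. If $s$ is a player of round $i\leq j$, that of $\partial s$ has volume at most $C2^{n_i-n_j}|s|$. The players of round $i$ have total volume $|U_{i-1}|$, so \eqref{e.basic} gives
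\[
c\,2^{-j}\leq v(2^{-n_j})\leq C\sum_{i=1}^j2^{-i}\,2^{n_i-n_j}.
\]
If $d\leq3$, then $n_j-n_i\geq2(j-i)$ and the sum is at most $2^{1-j}$. If $d\geq4$, it equals $j2^{-j}$. As $v$ is monotone, $v(\eps)$ is of order $|\log\eps|^{-1/2}$ if $d=2$, of order $\eps^{1/2}$ if $d=3$, and equal to $\eps^{1+o(1)}$ if $d\geq4$. In the last two cases the dimension is $5/2$ and $d-1$ respectively.
\end{proof}

\medbreak
\noindent{\bf The set $A$ is not thin.}
Condition on $\G_j$, which fixes the matches of round $j+1$. Consider the match between $s\subseteq S$ and $s'\subseteq S'$. By \eqref{e.markov}, applied to $T_j\subseteq T_{j+1}$ and $f=\1_s-\1_{s'}$, the difference $m(s)-m(s')$ is conditionally Gaussian, with some mean and with variance
\[
\sigma_{s,s'}^2=2\iint_{s\times s}(G_S-G_s).
\]
Below, sums over $\{s,s'\}$ run over the matches of round $j+1$.

\begin{claim}\label{c.var}
There is a deterministic $b>0$ such that $\sum_{\{s,s'\}}\sigma_{s,s'}\geq b$ for all $j\geq0$.
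\end{claim}

\begin{proof}
Since $\sum_{\{s,s'\}}|s|=2^{-j-1}|U_0|$, it suffices to show that $\sigma^2_{s,s'}\geq c\,4^j|s|^2$ for at least a quarter of the matches.

Let $d\geq3$. By scaling, $\sigma^2_{s,s'}=\kappa\,2^{(d-2)n_j}|s|^2$, where $\kappa$ depends only on the position of $s$ in $S$. There are at most $4^d$ positions. For each of them $\kappa>0$, because Brownian motion can leave $s$ and come back without leaving $S$. Finally, $2^{(d-2)n_j}\geq4^j$.

Let $d=2$, and let $\ell$ and $r\leq\ell/8$ be the side-lengths of $S$ and $s$. A quarter of the players $s\subseteq S$ lie in the concentric square of side-length $\ell/2$. For such $s$ and for $x,y\in s$, we have $s\subseteq B(x,\sqrt2r)\subseteq B(x,\ell/4)\subseteq S$. So \eqref{e.green} gives
\[
(G_S-G_s)(x,y)\geq\phi(\sqrt2r)-\phi(\ell/4)=\frac{\log2}{2\pi}\Big(n_{j+1}-n_j-\frac52\Big)\geq c\,4^j.\qedhere
\]
\end{proof}

\begin{prop}\label{p.notthin}
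The local set $A$ is not thin.
\end{prop}

\begin{proof}
By \eqref{e.basic}, a cube of level $n_j$ that meets $A$ belongs to $K_j$. Conversely, every cube of $K_j$ meets $W_{j+1}$. Hence $A_{n_j}=U_j$. By Lemma \ref{l.thin} with $f=1$, it is enough to show that $Y_j:=(\Gamma,\1_{U_j})$ does not tend to $0$ in probability.

The function $g=2\1_{U_{j+1}}-\1_{U_j}$ equals $1$ on the winners of round $j+1$ and $-1$ on its losers. Splitting $\Gamma$ along $T_{j+1}$, we obtain
\begin{equation}\label{e.key}
2Y_{j+1}-Y_j=M_j+(\Gamma^{T_{j+1}},g),\qquad\text{where } M_j:=\sum_{\{s,s'\}}|m(s)-m(s')|.
\end{equation}
Call a match \emph{close} if $|m(s)-m(s')|<\sigma_{s,s'}/4$. A Gaussian density of variance $\sigma^2$ is bounded by $1/(2\sigma)$, whatever its mean. So, given $\G_j$, each match is close with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ the close matches contribute at most half of $\sum\sigma_{s,s'}$. In that case $M_j\geq b/8$, by Claim \ref{c.var}.

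Both $M_j$ and $g$ are $\G_{j+1}$-measurable. Given $\G_{j+1}$, the term $(\Gamma^{T_{j+1}},g)$ is therefore a centred Gaussian variable, and it is non-negative with probability at least $1/2$. We conclude that
\[
\P\big(2Y_{j+1}-Y_j\geq b/8\big)\geq1/4\qquad\text{for all }j,
\]
which is impossible if $Y_j\to0$ in probability.
\end{proof}

Propositions \ref{p.size} and \ref{p.notthin} prove (2)$_d$ and (2)$_2$.

\section{Thinness of small sets (proof of (1)$_d$ and (1)$_2$)}\label{s.small}

In this section $A$ is an arbitrary local set, and $N_n$ is the number of elements of $\cS_n$ that meet it.

\begin{lema}\label{l.small}
If $2^{-dn}N_n\,\tau_n\sqrt{\log\tau_n}\to0$ in probability, then $A$ is thin.
\end{lema}

\begin{proof}
Let $\|f\|_\infty\leq1$ and $\xi_s=(\Gamma,f\1_s)$. Let $\rho=C2^{-dn}\tau_n$ be the bound in \eqref{e.var}, and let $t=2\sqrt{\log\tau_n}$. Then
\[
|(\Gamma,f\1_{A_n})|\leq t\rho N_n+\sum_{s\in\cS_n}|\xi_s|\1_{\{|\xi_s|>t\rho\}}.
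\]
The first term tends to $0$ in probability by assumption. The sum has $O(2^{dn})$ terms, each with mean at most $\rho e^{-t^2/2}=\rho\tau_n^{-2}$. Its mean is thus $O(1/\tau_n)$, and Lemma \ref{l.thin} applies.
\end{proof}

\subsection{The case $d\geq3$}
Suppose that the upper Minkowski dimension of $A$ is a.s.\ less than $1+d/2$. Then $N_n2^{-(1+d/2)n}\sqrt n\to0$ a.s., and $A$ is thin by Lemma \ref{l.small}.

Suppose instead that it is a.s.\ less than $d-2$. Then $A$ can be covered by $o(\eps^{2-d})$ balls of radius $\eps$ centred on $A$. A Brownian motion started at a given point outside $A$ hits each of them with probability $O(\eps^{d-2})$, so it never hits $A$. Hence $G_{D\setminus A}=G_D$ almost everywhere. For every bounded $g$, this gives
\[
\E\big[(\Gamma_A,g)^2\big]=\E\big[(\Gamma,g)^2\big]-\E\big[(\Gamma^A,g)^2\big]=0.
\]
So $\Gamma_A=0$ and $A$ is thin. This proves (1)$_d$.

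\subsection{The case $d=2$}
The squares of level $n$ that meet $A$ lie in its $2^{1-n}$-neighbourhood. The hypothesis of (1)$_2$ therefore gives $\E[4^{-n}N_n]=o((n\log n)^{-1/2})$, and $A$ is thin by Lemma \ref{l.small}.

\begin{rem}
If $D$ is unbounded (with non-polar boundary when $d=2$), thinness is defined with test functions of bounded support. The bound $G_D(x,y)\leq\phi(|x-y|)+C$ still holds on bounded sets, and the proofs carry over. In Lemma \ref{l.small} one sums only over the cubes that meet the support of $f$, and in Proposition \ref{p.notthin} one takes $f$ equal to $1$ on $U_0$.
\end{rem}

\section{Some comments about the optimal dimension when $d\geq5$}\label{s.comments}

When $d\geq5$ there is a gap between (1)$_d$ and (2)$_d$, and no set that contains a face of a cube can close it. The tournament, however, does not need the cubes to be conditionally independent. So we may reveal the field on a much smaller set in each cube.

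\begin{prop}
For $d\geq5$, there is a non-thin local set whose Minkowski dimension is a.s.\ equal to $\alpha:=\max\{1+d/2,d-2\}$.
\end{prop}

\begin{proof}
\emph{A substitute for the faces.} Let
\[
E=\Big\{\tfrac14+\sum_{k\geq1}\omega_k2^{-k^2}:\ \omega_k\in\{0,1\}\Big\},\qquad Z=[\tfrac14,\tfrac34]^{d-2}\times E\times\{\tfrac12\}\subseteq(0,1)^d.
\]
For each $k$, the set $E$ is covered by $2^k$ intervals of length $2^{-k^2}$, so $Z$ has Minkowski dimension $d-2$. Let $\nu$ be the law on $E$ given by independent fair digits. Two points whose digits first differ at place $k$ are at distance at least $2^{-k^2-1}$. Hence the product of Lebesgue measure and $\nu$ is a measure on $Z$ whose energy for the kernel $|x-y|^{2-d}$ is at most
\[
C\iint\Big(1+\log\frac1{|u-u'|}\Big)\nu(du)\nu(du')\leq C\sum_{k\geq1}k^22^{-k}<\infty .
\]
By Kakutani's theorem \cite[Chapter 8]{MP}, a compact set that carries a non-zero measure of finite energy is not polar. Thus $\kappa:=\iint(G_{(0,1)^d}-G_{(0,1)^d\setminus Z})$ is positive. We write $Z_s$ for the rescaled copy of $Z$ in a cube $s$.

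\smallskip
\emph{The construction.} Take $K_0$ as before, $W_0=\emptyset$, $n_j=n_0+2j$ and $q=2^{d-2}$. The players of round $j+1$ are again the cubes of level $n_{j+1}$ contained in those of $K_j$. Let $W_{j+1}$ be the union of $W_j$ and of their sets $Z_s$, and give them the scores $m(s)=(\Gamma_{W_{j+1}},\1_s)$. Let $K_{j+1}$ be the fraction $1/q$ of the players with the highest scores, ties being broken by a fixed rule. Define $U_j$, $Y_j$ and $A$ as in Section \ref{s.example}. Then $K_j$ has $2\cdot2^{(d+2)j}$ elements, which is of order $2^{(1+d/2)n_j}$, and $A\subseteq W_j\cup\overline{U_j}$.

A value of the history $(K_0,\dots,K_j)$ determines the values $w$ and $w'$ of $W_j$ and $W_{j+1}$, and the event that this history occurs lies in $\F_w$. It follows as before that $A$ is local. We now let $\G_j$ be the $\sigma$-field that records the history and, on each such event, coincides with $\F_w$.

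\smallskip
\emph{The size.} Let $\delta>0$. The sets $Z_s$ of round $i\leq j$ can be covered by $O(2^{(1+d/2)n_i}2^{(d-2+\delta)(n_j-n_i)})$ closed cubes of level $n_j$. So $O(j2^{(\alpha+\delta)n_j})$ such cubes cover $A$. On the other hand, $A$ contains a copy of $Z$ and meets every cube of $K_j$. Its Minkowski dimension is therefore $\alpha$.

\smallskip
\emph{Non-thinness.} The set $W_j$ lies on the boundaries of the cubes of level $n_j+1$, and every such cube in $U_j$ meets $W_{j+1}$. So $A_{n_j+1}=U_j$ up to a null set, and we must show that $Y_j$ does not tend to $0$ in probability. Let $\theta$ be the lowest winning score of round $j+1$. Given $\G_{j+1}$, the variable $qY_{j+1}-Y_j$ is Gaussian, with mean
\begin{equation}\label{e.key2}
(q-1)\sum_{\text{winners}}(m(s)-\theta)+\sum_{\text{losers}}(\theta-m(s))\ \geq\ \sum_{\text{players}}|m(s)-\theta|\ \geq\ \sum_{\{s,s'\}}|m(s)-m(s')|.
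\end{equation}
Here the last sum may run over any family of disjoint pairs of players.

Let $r=2^{-n_{j+1}}$ and let $L$ be a large constant. Choose, as a function of $K_j$, a maximal family of disjoint pairs $\{s,s'\}$ with $\operatorname{dist}(s,s')\geq Lr$. It leaves out $O(L^d)$ players, so it has at least $c\,r^{-1-d/2}$ pairs when $j$ is large.

The kernel $H=G_{D\setminus W_j}-G_{D\setminus W_{j+1}}$ is the contribution to $G_D$ of the Brownian paths that avoid $W_j$ and hit $W_{j+1}$. For each player $s$, these include the paths that stay in $s$ and hit $Z_s$. Thus $H\leq G_D$ everywhere, and $H\geq G_s-G_{s\setminus Z_s}$ on $s\times s$. By \eqref{e.markov} and scaling, given $\G_j$, each difference $m(s)-m(s')$ in our family is Gaussian with variance
\[
\sigma_{s,s'}^2=\iint_{s\times s}H+\iint_{s'\times s'}H-2\iint_{s\times s'}H\geq(2\kappa-CL^{2-d})\,r^{d+2}\geq\kappa r^{d+2},
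\]
provided that $L$ is large enough. Hence there is $b>0$ such that $\sum\sigma_{s,s'}\geq b$ for all large $j$. The last two paragraphs of the proof of Proposition \ref{p.notthin} now apply, with \eqref{e.key2} in place of \eqref{e.key}. They give $\P(qY_{j+1}-Y_j\geq b/8)\geq1/4$ for all large $j$, so $A$ is not thin.
\end{proof}

Together with Proposition \ref{p.d}, this shows that the bound $\max\{1+d/2,d-2\}$ in (1)$_d$ is optimal for every $d\geq3$, and that the inequality there has to be strict.

\end{document}
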